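\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{A $\bigl(2-\Omega(1/\sqrt{\log n})\bigr)$-Approximation for\\ Feedback Vertex Sets in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of making a vertex-weighted tournament acyclic by deleting vertices of minimum total weight. The best approximation ratio known so far is $2$. We give a deterministic polynomial-time algorithm with ratio $2-\Omega(1/\sqrt{\log n})$, the same order as the best known for Vertex Cover. More generally, we turn any $(2-\delta(n))$-approximation for Vertex Cover into a $(2-\Omega(\delta(n)))$-approximation for this problem. A reduction in the other direction is classical, so the two problems can be approximated equally far below $2$, up to constant factors.
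\end{abstract}

\section{Introduction}

A \emph{feedback vertex set (FVS)} of a digraph is a set of vertices that meets every directed cycle. In general digraphs, a minimum-weight FVS can be approximated within a factor $O(\log n\log\log n)$~\cite{ENSS,Seymour}. Much more is possible in \emph{tournaments}, where every two vertices are joined by exactly one arc. There it is enough to meet the directed triangles, and the local ratio technique gives a $3$-approximation~\cite{BYE}.

The limits of approximation in tournaments come from {\sc Vertex Cover}, which Speckenmeyer~\cite{Speck} reduced to this problem without changing the optimum. Every constant ratio below $2$ is therefore hard under the Unique Games Conjecture~\cite{KR}, and is $\mathsf{NP}$-hard according to a recent preprint~\cite{OpenAI}. These results leave room for ratios of the form $2-o(1)$. For {\sc Vertex Cover} such ratios have been known since 1985~\cite{BYE,MoSp}; the best that we know of is $2-\Theta(1/\sqrt{\log n})$, due to Karakostas~\cite{Karakostas}.

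For tournaments, Cai, Deng and Zang~\cite{CDZ} achieved ratio $5/2$, and Mnich, Vassilevska Williams and V\'egh~\cite{MVV} achieved $7/3$. Lokshtanov et al.~\cite{LMMPPS} reached $2$ with a randomized algorithm. In 2026 the deterministic ratio fell to $9/4$~\cite{GM}, then to $2+\varepsilon$ (Li and Wu~\cite{LW}, and independently Ghorbani and Mnich, as reported in~\cite{MS}), and finally to $2$ (Modak and Saurabh~\cite{MS}). We give what is, to our knowledge, the first ratio below $2$.

\begin{theorem}\label{thm:main}
For some absolute constant $c>0$, there is a deterministic polynomial-time $(2-c/\sqrt{\log n})$-approximation algorithm for the minimum-weight FVS problem in tournaments with $n\ge2$ vertices.
\end{theorem}

The main step is a reduction that uses an algorithm for {\sc Vertex Cover} as a black box. Throughout, weights are non-negative rationals and {\sc Vertex Cover} means the weighted problem.

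\begin{theorem}\label{thm:reduction}
Let $0<\delta\le1$ be rational, and suppose that an oracle returns $(2-\delta)$-approximate vertex covers in graphs with at most $n$ vertices. Then a $(2-\delta/5000)$-approximate FVS of an $n$-vertex tournament can be found deterministically with polynomially many oracle calls, in time $2^{O(1/\delta^2)}$ times a polynomial in the input size.
\end{theorem}

It follows that any further progress on either problem carries over to the other.

\begin{corollary}\label{cor:equiv}
Let $\delta:\mathbb N\to(0,1]\cap\mathbb Q$ be non-increasing and computable in time polynomial in $n$.
\begin{enumerate}[(a)]
\item If {\sc Vertex Cover} has a polynomial-time $(2-\delta(n))$-approximation, then FVS in tournaments has a polynomial-time $(2-\delta(n)/5000)$-approximation.
\item If FVS in tournaments has a polynomial-time $(2-\delta(n))$-approximation, then {\sc Vertex Cover} has a polynomial-time $(2-\delta(2n))$-approximation.
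\end{enumerate}
\end{corollary}

Part (b) is Speckenmeyer's reduction. We have not optimized any constants, and the degree of the polynomial in Theorem~\ref{thm:main} is very large.

\paragraph{Overview.}
Call two pairs of vertices \emph{incompatible} if their union contains a directed triangle. The vertices kept by a solution include at most one pair from any family of pairwise incompatible pairs. We use a relaxation with a variable $y_v$ for keeping the vertex $v$ and a variable $y_{uv}$ for keeping both $u$ and $v$. If $y_{uv}\ge\eta$ for all pairs inside some vertex set, then that set has at most $1/\eta$ pairwise incompatible pairs. The algorithm has two stages: the first finds a set with essentially this property, and the second solves the problem approximately inside it.

In the first stage, vertices with $y_v$ clearly below $1/2$ are deleted, and vertices with $y_v$ clearly above $1/2$ are passed on. The difficulty is the band $B$ of vertices with $y_v\approx1/2$, of which we must pass on an $\Omega(\delta)$ fraction. We define a graph $G$ on $B$ and give it to the oracle. A solution may keep both ends of an edge of $G$, so it need not give a vertex cover. However, we show that each vertex $u$ has a \emph{single} pair $e(u)$ that must be deleted whenever an edge directed into $u$ is kept (Lemma~\ref{lem:common}). In the relaxation this pair is rarely deleted, so $G$ has a vertex cover of weight about $w(B)/2$. The oracle then leaves an independent set of weight $\Omega(\delta)w(B)$, and a constant fraction of it can be passed on (Lemma~\ref{lem:U}).

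For the second stage, we give a $3/2$-approximation that runs in time $2^{O(k^2)}n^{O(1)}$ in tournaments without $k$ pairwise incompatible pairs (Theorem~\ref{thm:windows}). We need $k$ of order $1/\delta$, which may be as large as $\sqrt{\log n}$. It is therefore essential that the exponent of $n$ does not depend on $k$.

\subsection{Related work}

Pair variables were brought to this problem by Aprile, Drescher, Fiorini and Huynh~\cite{ADFH}, who obtained ratio $7/3$ from one round of the Sherali--Adams hierarchy. Our relaxation is not written down in advance. We generate its constraints whenever rounding fails, following the round-or-cut method of Carr et al.~\cite{CFLP}.

The second stage builds on two recent papers. Ghorbani and Mnich~\cite{GM} showed that the arcs lying in no directed triangle form a partial order, and that exponentially large antichains force small obstructions; our Lemma~\ref{lem:antichain} is a variant of the latter result. Li and Wu~\cite{LW} used a partition of this order into $N$ chains to solve the problem exactly in time $n^{O(N)}$. In our setting $N$ can be exponential in $k$, and our contribution is to compress the states of such a dynamic program.

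The layering along a shortest path in Lemma~\ref{lem:U} comes from the work of Klingelhoefer and Newman on tournament colouring~\cite{KN}. Bourneuf, Charbit and Thomass\'e~\cite[Lemma~59]{BCT} give a fractional version, close to the one we use.

Karakostas's algorithm rests on the randomized rounding of Arora, Rao and Vazirani~\cite{ARV}, as sharpened by Lee~\cite{Lee}. We need a deterministic weighted version and prove one in Sect.~\ref{sec:vc}. That proof combines known ideas, notably the variance argument from the lecture notes of Barak and Steurer~\cite{BS}, and is included for completeness.

\section{Description of the Algorithm}\label{sec:alg}

Let $T=(V,A)$ be a tournament with $n$ vertices and weights $w$, and let $\OPT$ be the minimum weight of an FVS. We write $u\to v$ for $(u,v)\in A$. The in- and out-neighbourhoods of $v$ are $N^-(v)$ and $N^+(v)$; square brackets indicate that $v$ is added. For an arc $u\to v$, let
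\[
\Delta(uv)=\{z: v\to z\to u\}
\]
be the set of vertices that complete it to a directed triangle. A vertex set is \emph{transitive} if it contains no directed triangle, or equivalently no directed cycle. The FVS's are the complements of the transitive sets. A \emph{pair} is a set of two distinct vertices, and two pairs are \emph{incompatible} if their union is not transitive.

We will use the following standard fact twice.

\begin{proposition}\label{prop:between}
Every non-empty weighted tournament has vertices $a$ and $b\in N^+[a]$ with $w(N^+[a]\cap N^-[b])\ge w(V)/4$.
\end{proposition}
\begin{proof}
Since $\sum_a w_a\,w(N^+[a])\ge w(V)^2/2$, some $a$ has $w(N^+[a])\ge w(V)/2$. Apply the same argument to in-neighbourhoods in $T[N^+[a]]$ to find $b$.
\end{proof}

We work with vectors $y$ that have a coordinate $y_v$ for each vertex and a coordinate $y_{uv}$ for each pair. For a transitive set $S$, let $\chi^S$ be the $0/1$ vector indicating the vertices and pairs contained in $S$. Let $P(T)$ be the convex hull of these vectors, and call a linear inequality \emph{valid} if it holds on $P(T)$. We abbreviate
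\[
x_v=1-y_v,\qquad x_{uv}=1-y_u-y_v+y_{uv},\qquad \cost(y)=\sum_{v\in V}w_vx_v .
\]
If $e_1,\dots,e_k$ are pairwise incompatible pairs, then the following inequality is valid:
\begin{equation}\label{eq:clique}
y_{e_1}+\dots+y_{e_k}\le1 .
\end{equation}

We say that $y$ is \emph{locally consistent} if, for every set $Q$ of at most four vertices, the restriction of $y$ to $Q$ and its pairs lies in $P(T[Q])$. This means that there is a random transitive set $S\subseteq Q$ with $\Pr[v\in S]=y_v$ and $\Pr[u,v\in S]=y_{uv}$ for $u,v\in Q$. Then $x_v=\Pr[v\notin S]$, and $x_{uv}$ is the probability that neither $u$ nor $v$ is in $S$. There are only finitely many tournaments on at most four vertices. Hence, if $y$ is not locally consistent, we can find a violated valid inequality in polynomial time.

\medskip
We now describe the first stage. Set $\eta=\delta/5000$, let $y$ be locally consistent, and partition $V$ into
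\[
L=\{v:y_v<\tfrac12-\eta\},\qquad
B=\{v:\tfrac12-\eta\le y_v\le\tfrac12+2\eta\},\qquad
H=\{v:y_v>\tfrac12+2\eta\}.
\]
A pair $e\subseteq B$ is \emph{tight} if $y_e<\eta$. For any pair $e\subseteq B$ we have $x_e\le y_e+2\eta$, so
\begin{equation}\label{eq:tight}
x_e<3\eta\qquad\text{for every tight pair } e.
\end{equation}
For $u\in B$, define
\begin{align*}
M(u)&=\{z\in B\setminus\{u\}: y_{uz}\ge 2/5\},\\
J(u)&=\{v\in B\cap N^-(u): \Delta(vu)\setminus M(u)\text{ contains a tight pair}\}.
\end{align*}
Let $G$ be the undirected graph on $B$, with weights $w$, whose edges are the pairs $uv$ with $v\in J(u)$. We need two properties of this graph, both proved in Sect.~\ref{sec:proof}.

\begin{lemma}\label{lem:common}
For every $u\in B$ with $J(u)\ne\emptyset$, we can find in polynomial time a tight pair $e(u)$ such that $e(u)\subseteq\Delta(vu)$ for all $v\in J(u)$.
\end{lemma}

\begin{lemma}\label{lem:U}
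Given an independent set $I$ of $G$, we can find in polynomial time a set $U\subseteq I$ with $w(U)\ge w(I)/44$ such that no strong component of $T[U]$ contains a tight pair.
\end{lemma}

The second stage is Algorithm {\sc Windows}. We present it in Sect.~\ref{sec:windows}, where we prove the following.

\begin{theorem}\label{thm:windows}
Given a weighted tournament and an integer $k\ge1$, Algorithm {\sc Windows} returns either $k$ pairwise incompatible pairs or an FVS of weight at most $3/2$ times the minimum. It is deterministic, and its running time is $2^{O(k^2)}$ times a polynomial in the input size.
\end{theorem}

Algorithm~\ref{alg:round} puts the two stages together. Besides~\eqref{eq:clique}, it tests two inequalities that depend on the answers $C$ and $F'$ of its subroutines:
\begin{align}
\sum_{u\in B}w_ux_u+\sum_{u\in B:\,J(u)\neq\emptyset}w_ux_{e(u)}&\ \ge\ \frac{w(C)}{2-\delta},\label{eq:cover}\\
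\sum_{v\in H\cup U}w_vx_v&\ \ge\ \frac23\,w(F').\label{eq:inner}
\end{align}
Here the sets $B,H,U,C,F',J(u)$ and the pairs $e(u)$ are regarded as fixed, so both inequalities are linear in $y$. The full algorithm calls {\sc Round} on the points generated by the ellipsoid method and outputs the lightest FVS found.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Require A weighted tournament $T$ and a rational vector $y$.
\Ensure A valid inequality violated by $y$, or an FVS of weight at most $(2-2\eta)\cost(y)$.
\State If $y$ is not locally consistent, \Return a violated valid inequality.
\State Construct $L,B,H$, the graph $G$, and the pairs $e(u)$ of Lemma~\ref{lem:common}.
\State Call the oracle to obtain a vertex cover $C$ of $G$. If $y$ violates~\eqref{eq:cover}, \Return \eqref{eq:cover}.
\State Apply Lemma~\ref{lem:U} to $I=B\setminus C$ to obtain $U$.
\State Run {\sc Windows} on $T[H\cup U]$ with $k=\lceil1/\eta\rceil+2$.
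\State If it finds pairwise incompatible pairs $e_1,\dots,e_k$, \Return \eqref{eq:clique}.
\State Otherwise it finds an FVS $F'$ of $T[H\cup U]$. If $y$ violates~\eqref{eq:inner}, \Return \eqref{eq:inner}.
\State \Return $F=L\cup(B\setminus U)\cup F'$.
\end{algorithmic}
\caption{{\sc Round}}\label{alg:round}
\end{algorithm}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:proof}

Local consistency gives three inequalities that we use repeatedly. If $abc$ is a directed triangle and $u$ is a fourth vertex, then the random transitive subset of $\{a,b,c,u\}$ always misses one of $a,b,c$. The union bound gives
\begin{align}
y_u&\le (y_u-y_{ua})+(y_u-y_{ub})+(y_u-y_{uc}),\label{eq:loc1}\\
y_c-y_{uc}&\le x_{ua}+x_{ub},\qquad\text{or equivalently}\qquad x_u\le x_{ua}+x_{ub}+x_{uc}.\label{eq:loc2}
\end{align}
Further, if $e\subseteq\Delta(vu)$ is a pair, then a transitive set that contains $u$ and $v$ misses both vertices of $e$. Hence
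\begin{equation}\label{eq:loc3}
y_{uv}\le x_e .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:common}]
For every $v\in J(u)$, inequalities~\eqref{eq:loc3} and~\eqref{eq:tight} give $y_{uv}<3\eta$, and thus $x_{uv}<5\eta$. If $J(u)$ contained a directed triangle, then~\eqref{eq:loc2} would give $x_u<15\eta$, whereas $x_u\ge\frac12-2\eta$. So $J(u)$ is transitive. Let $v_1$ be its vertex with arcs to all its other vertices, and let $e(u)$ be a tight pair in $\Delta(v_1u)\setminus M(u)$.

Take $v\in J(u)\setminus\{v_1\}$ and $z\in e(u)$. Since $v\to u\to z$, we have $z\ne v$, and it remains to show that $z\to v$. If not, then $v_1\to v\to z\to v_1$ is a directed triangle. By~\eqref{eq:loc2},
\[
y_{uz}\ge y_z-x_{uv_1}-x_{uv}>\tfrac12-11\eta\ge\tfrac25 .
\]
This contradicts $z\notin M(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
First note that every set $M(u)$ is transitive. Indeed, a directed triangle in $M(u)$ would give $y_u\le3y_u-6/5$ by~\eqref{eq:loc1}, but $y_u\le\frac12+2\eta<\frac35$.

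Call a vertex set \emph{good} if none of the strong components of the subtournament it induces contains a tight pair. Transitive sets are good. It suffices to find a good subset of weight at least $w(K)/44$ in each strong component $K$ of $T[I]$, since the union of these subsets is good.

Apply Proposition~\ref{prop:between} to $T[K]$, and let $Z=\{z\in K:a\to z\to b\}$. Then $w(Z\cup\{a,b\})\ge w(K)/4$. The set $\{a,b\}$ is good, so it is enough to partition $Z$ into ten good sets. We may assume that $Z\neq\emptyset$, and so $a\ne b$.

Let $b=p_0\to p_1\to\dots\to p_m=a$ be a shortest path from $b$ to $a$ in $T[K]$. Put $z\in Z$ in the layer $D_i$, where $i\ge0$ is the least index with $p_{i+1}\to z$. Such an index exists because $a\to z$. We have $z\ne p_i$ since $p_i\to p_{i+1}$. Moreover $z\to p_i$: this holds by the definition of $Z$ if $i=0$, and by the minimality of $i$ otherwise. Thus $D_i\subseteq\Delta(p_ip_{i+1})$.

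As $I$ is independent, $p_i\notin J(p_{i+1})$. Therefore $D_i''=D_i\setminus M(p_{i+1})$ contains no tight pair, while $D_i'=D_i\cap M(p_{i+1})$ is transitive. Both sets are good.

Let $z\in D_i$ and $z'\in D_j$ with $i\ge j+5$. If $z'\to z$, then the walk $p_{j+1}\to z'\to z\to p_i$ has three arcs, although the distance from $p_{j+1}$ to $p_i$ is $i-j-1\ge4$. Hence $z\to z'$. Consequently, for each residue $r$ modulo $5$, every strong component of $\bigcup_{i\equiv r}D_i'$ or of $\bigcup_{i\equiv r}D_i''$ lies in a single layer. These ten sets are good and partition $Z$.
\end{proof}

\begin{lemma}\label{lem:round}
Algorithm {\sc Round} returns either a valid inequality violated by $y$, or an FVS $F$ with $w(F)\le(2-2\eta)\cost(y)$.
\end{lemma}
\begin{proof}
We first check that~\eqref{eq:cover} is valid. For a transitive set $S$, let
\[
C_S=(B\setminus S)\cup\{u\in B: J(u)\ne\emptyset,\ e(u)\cap S=\emptyset\}.
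\]
If an edge $uv$ of $G$ with $v\in J(u)$ has both ends in $S$, then $S$ avoids $\Delta(vu)\supseteq e(u)$, and so $u\in C_S$. Thus $C_S$ is a vertex cover of $G$, and $w(C_S)\ge w(C)/(2-\delta)$. The left-hand side of~\eqref{eq:cover} at $\chi^S$ is at least $w(C_S)$, as required. Inequality~\eqref{eq:inner} is valid because $(H\cup U)\setminus S$ is an FVS of $T[H\cup U]$.

Next we show that $y$ violates the inequality returned in line~6. If two pairs are incompatible, then a directed triangle in their union contains one of them. Two tight pairs in $U$ are therefore never incompatible, by Lemma~\ref{lem:U}. So at most one of $e_1,\dots,e_k$ is tight. Every other pair $uv\subseteq H\cup U$ has $y_{uv}\ge\eta$: this is the definition if $u,v\in U$, and otherwise $y_{uv}\ge y_u+y_v-1>\eta$. Hence $\sum_iy_{e_i}\ge(k-1)\eta>1$.

Finally, suppose that line~8 is reached. Clearly $F$ is an FVS. Since $y$ satisfies~\eqref{eq:cover}, the bound~\eqref{eq:tight} gives
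\[
w(C)\le(2-\delta)(\tfrac12+4\eta)\,w(B)\le(1-\delta/4)\,w(B).
\]
Thus $w(I)\ge\delta w(B)/4$ and $w(U)\ge\delta w(B)/176$. Now use~\eqref{eq:inner}, and the bound $\frac32x_v\le\frac32(\frac12+\eta)\le\frac45$ for $v\in U$:
\[
w(F)\le w(L)+w(B)-\tfrac15w(U)+\tfrac32\sum_{v\in H}w_vx_v
\le w(L)+(1-5\eta)\,w(B)+\tfrac32\sum_{v\in H}w_vx_v .
\]
The last step holds because $\delta/880\ge5\eta$. We compare this with $(2-2\eta)\cost(y)$ term by term. For $v\in L$ we have $(2-2\eta)x_v\ge(2-2\eta)(\frac12+\eta)\ge1$. For $v\in B$ we have $(2-2\eta)x_v\ge(2-2\eta)(\frac12-2\eta)\ge1-5\eta$. For $v\in H$ we have $x_v\ge0$ and $2-2\eta\ge\frac32$.
\end{proof}

We use the central-cut ellipsoid method in the following form~\cite[Thm.~3.2.1]{GLS}. Given $d$ and a rational $\nu>0$, it queries polynomially many points $y\in\mathbb Q^d$ in oracle-polynomial time, and each query is answered by a non-zero rational vector $c$. If $P^*\subseteq[0,1]^d$ is a closed convex set, and every answer satisfies $c^Ty'\le c^Ty$ for all $y'\in P^*$, then $P^*$ has volume at most $\nu$.

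\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Scale the weights to be integers. If the vertices of positive weight form a transitive set, then the problem is trivial, so assume that $\OPT\ge1$. Let $d=n+\binom n2$ and $\gamma=\eta/(2w(V))$, and run the ellipsoid method with $\nu=\gamma^d/(2\,d!)$. On a query $y$, call {\sc Round}. If it returns an inequality $c^Ty'\le c_0$, answer with $c$. If it returns an FVS, store this set and answer with the gradient of $\cost$. The running time is as claimed, since $k=O(1/\delta)$.

Let $S^*$ be a transitive set of maximum weight, and let $P^*=(1-\gamma)\chi^{S^*}+\gamma P(T)\subseteq P(T)$. All points of $P^*$ have cost at most $\OPT+\eta/2$. The vectors $\chi^S$ with $|S|\le2$ span a simplex of volume $1/d!$, so $P^*$ has volume larger than $\nu$. Hence some answer $c$ to a query $y$ has $c^Ty'>c^Ty$ for a point $y'\in P^*$. This answer cannot come from a violated valid inequality. So an FVS $F$ was stored at this query, and $\cost(y)<\cost(y')$. By Lemma~\ref{lem:round},
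\[
w(F)\le(2-2\eta)(\OPT+\eta/2)\le(2-\eta)\,\OPT .\qedhere
\]
\end{proof}

\section{The Algorithm {\sc Windows}}\label{sec:windows}

In this section we prove Theorem~\ref{thm:windows}. We again write $T=(V,A)$ for the input tournament and $n$ for its number of vertices.

We first make the weights small. Let $\Lambda$ be the weight of a $3$-approximate FVS; if $\Lambda=0$, we return that set. Otherwise put $\lambda=\Lambda/(15n)$ and
\[
w'_v=1+\lfloor\min\{w_v,2\Lambda\}/\lambda\rfloor\in\{1,\dots,30n+1\}.
\]
If $F$ is a $5/4$-approximate FVS for $w'$, then $\lambda w'(F)\le\frac54(\OPT+n\lambda)\le\frac32\OPT<2\Lambda$. So $F$ contains no vertex with $w_v\ge2\Lambda$, and $w(F)\le\lambda w'(F)\le\frac32\OPT$. From now on we therefore assume that the weights are positive integers of total $W=O(n^2)$, and we aim for ratio $5/4$.

\subsection{Chains and windows}

For distinct vertices, write $u\prec v$ if $N^-(u)\subseteq N^-(v)$. This implies $u\to v$, so $\prec$ is a strict partial order. For an arc $u\to v$ we have $N^-(u)\setminus N^-(v)=\Delta(uv)$. Thus two vertices are incomparable exactly when they lie in a common directed triangle. This is the order studied in~\cite{GM,LW}.

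\begin{lemma}\label{lem:antichain}
Given an antichain $X$ with $|X|\ge16^k$, we can find in polynomial time $k$ pairwise incompatible pairs, each of which meets $X$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Apply Proposition~\ref{prop:between} to $T[X]$ with unit weights. We obtain an arc $a\to b$ in $X$ and at least $|X|/4-2\ge|X|/8$ vertices $z\in X$ with $a\to z\to b$. As $a$ and $b$ are incomparable, some $t\in V$ has $b\to t\to a$. Each such $z$ differs from $t$. It forms a directed triangle with $\{t,a\}$ if $z\to t$, and with $\{t,b\}$ if $t\to z$. So one of these two pairs forms a directed triangle with every vertex of a set $X'\subseteq X$ of size at least $|X|/16$. That pair is incompatible with each of the $k-1$ pairs obtained from $X'$ by induction.
\end{proof}

By Dilworth's theorem~\cite{Dilworth}, bipartite matching gives in polynomial time a partition $\mathcal C$ of $V$ into $N$ chains, together with an antichain of size $N$. By Lemma~\ref{lem:antichain} we may assume that $N<16^k$. Let $C(v)$ denote the chain containing $v$.

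We lay out each chain $C$ along the interval $[0,w(C)]$. A vertex $c\in C$ occupies $[\ell(c),r(c)]$, where $\ell(c)$ is the total weight of its predecessors in $C$ and $r(c)=\ell(c)+w_c$. The \emph{position} of a vertex $v\in V$ in $C$ is
\[
p_C(v)=w(C\cap N^-(v)),
\]
and we write $p(v)=(p_C(v))_{C\in\mathcal C}$. If $c\prec c'$ and $c'\to v$, then $v\ne c$ and $v\notin N^-(c)$, so $c\to v$. Hence $C\cap N^-(v)$ is an initial segment of $C$. For $c\in C$ and $v\in V$ this gives
\begin{equation}\label{eq:position}
p_C(v)\ge r(c)\ \text{ if } c\to v,\qquad p_C(v)\le\ell(c)\ \text{ otherwise,}\qquad\text{and}\qquad p_C(c)=\ell(c).
\end{equation}
Also, $u\prec v$ implies $p(u)\le p(v)$. Comparisons, maxima and minima of vectors are always coordinatewise.

The idea of the algorithm is as follows. Suppose that we scan a transitive set in its order and have reached the vertex $v$. In each chain, consider the interval from the smallest position of $v$ or a later vertex to the largest position of $v$ or an earlier vertex. The chain vertices inside this interval are all deleted, so we can afford an error proportional to its length. We will therefore remember only a rounded subinterval, called a window. To keep errors from accumulating, the rounding has to be monotone.

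For integers $0\le a\le b$, the \emph{scale} of $[a,b]$ is the largest $i\ge1$ such that $[a,b]$ contains at least five multiples of $2^i$, or $0$ if there is no such $i$. If the scale is $i$, let $\core[a,b]=[\alpha,\beta]$, where $\alpha$ and $\beta$ are the smallest and the largest multiple of $2^i$ in $[a,b]$. For an integer $p\in[0,W]$, the \emph{grid} $\Gamma(p)$ consists of $0$, $W$, and all $t\in[0,W]$ such that, for some integer $0\le i\le\log_2W$, $t$ is a multiple of $2^i$ and $|t-p|\le10\cdot2^i$. Every grid has at most $g=O(\log W)$ points, and $p\in\Gamma(p)$.

\begin{lemma}\label{lem:core}
Let $\core[a,b]=[\alpha,\beta]$.
\begin{enumerate}[(a)]
\item We have $b\le\beta+(\beta-\alpha)/4$.
\item If $a\le a'$, $b\le b'$ and $\core[a',b']=[\alpha',\beta']$, then $\alpha\le\alpha'$ and $\beta\le\beta'$.
\item If $a\le p\le b\le W$, then the core does not change when $a$ is rounded up and $b$ is rounded down to $\Gamma(p)$.
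\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ be the scale of $[a,b]$. For (a), if $i=0$ then $b=\beta$. Otherwise $b<\beta+2^i$ and $\beta-\alpha\ge4\cdot2^i$.

For (b), let $i'$ be the scale of $[a',b']$. If $i'\le i$, then $\beta$ is a multiple of $2^{i'}$ not exceeding $b'$, so $\beta\le\beta'$. If $i'>i$, then $[a',b']$ contains more multiples of $2^{i'}$ than $[a,b]$ does. One of them lies outside $[a,b]$, and it exceeds $b$ because $a'\ge a$. Hence $\beta'>b\ge\beta$. The argument for the left ends is symmetric.

For (c), the interval $[a,b]$ contains fewer than five multiples of $2^{i+1}$, so $b-a<10\cdot2^i$. All its multiples of $2^i$ therefore belong to $\Gamma(p)$ and survive the rounding. The rounded interval is contained in $[a,b]$, so it has the same scale and the same core.
\end{proof}

For $v\in V$ and $q\in[0,W]^{\mathcal C}$, let $\lfloor q\rfloor_v$ and $\lceil q\rceil_v$ be obtained by rounding each coordinate $q_C$ down and up, respectively, to $\Gamma(p_C(v))$. Both operations are monotone in each coordinate, so they commute with maxima and minima. Define
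\[
\mathcal D_v=\{\lfloor p(s)\rfloor_v:s\in V\},\qquad \mathcal U_v=\{\lceil p(s)\rceil_v:s\in V\}.
\]
As $s$ moves up a chain, each of the $N$ rounded coordinates is non-decreasing and takes at most $g$ values. So each chain contributes at most $Ng$ vectors, and
\begin{equation}\label{eq:count}
|\mathcal D_v|,\ |\mathcal U_v|\le N^2g .
\end{equation}

Call a family of vectors \emph{max-irredundant} if each member is strictly larger than all the others in some coordinate. Define \emph{min-irredundant} in the same way, with ``smaller'' in place of ``larger''.

\begin{lemma}\label{lem:irred}
From $k+1$ max-irredundant vectors in $\mathcal D_v$, or $k+1$ min-irredundant vectors in $\mathcal U_v$, we can find $k$ pairwise incompatible pairs in polynomial time.
\end{lemma}
\begin{proof}
Let the vectors come from the vertices $s_0,\dots,s_k$. A strict inequality between rounded coordinates implies the same strict inequality before rounding.

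In the first case, each index $i$ has a chain $C$ with $p_C(s_i)>p_C(s_j)$ for all $j\ne i$. Let $t_i$ be the last vertex of $C\cap N^-(s_i)$. Then $t_i\to s_i$, and for $j\ne i$ either $s_j\to t_i$ or $s_j=t_i$. So $t_i,s_i,t_j,s_j,t_i$ traces a closed walk of positive length, and the pairs $\{s_i,t_i\}$ are pairwise incompatible.

In the second case, each index $i$ has a chain $C$ with $p_C(s_i)<p_C(s_j)$ for all $j\ne i$. Let $t_i$ be the first vertex of $C\setminus N^-(s_i)$. Then $t_i\to s_j$ for all $j\ne i$, and either $s_i\to t_i$ or $s_i=t_i$. If $s_i=t_i$, then $s_i\to s_j$ for all $j\neq i$, which is possible for at most one $i$. For any two other indices, $s_i\to t_i\to s_j\to t_j\to s_i$ is a closed walk. This again gives $k$ pairwise incompatible pairs.
\end{proof}

\subsection{Description of the dynamic program}

A \emph{state} is a triple $(v,\alpha,\beta)$, with $v\in V$ and $\alpha,\beta\in\mathbb Z^{\mathcal C}$, that satisfies the following conditions.
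\begin{enumerate}[(S1)]
\item There are vectors $a\le b$ with $[\alpha_C,\beta_C]=\core[a_C,b_C]$ for all $C$, where $a$ is the minimum of between $1$ and $k$ members of $\mathcal U_v$, and $b$ is the maximum of between $1$ and $k$ members of $\mathcal D_v$.
\item $\alpha_{C(v)}=\beta_{C(v)}=\ell(v)$.
\item $p_C(v)\le\beta_C+(\beta_C-\alpha_C)/4$ for all $C\in\mathcal C$.
\end{enumerate}
We call $[\alpha_C,\beta_C]$ the \emph{window} of the state in $C$; by (S1) it lies in $[0,w(C)]$. The \emph{state graph} has an arc from $(v,\alpha,\beta)$ to $(v',\alpha',\beta')$ whenever
\[
\alpha\le\alpha',\qquad\beta\le\beta',\qquad\alpha'_{C(v)}\ge r(v).
\]
It is acyclic, because $\sum_C\alpha_C$ increases strictly along each arc. We give the state $(v,\alpha,\beta)$ weight $w_v$.

A path in the state graph need not visit a transitive set, so we repair it afterwards. Let $X\subseteq V$. Removing the open intervals $(\ell(c),r(c))$, $c\in X\cap C$, from $[0,w(C)]$ leaves disjoint closed intervals, some of which may be single points. We call them the \emph{gaps} of $X$ in $C$. Let $Y(X)$ be the set of vertices $c\in X$ such that
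\[
[\ell(c),r(c)]\subseteq[h,\,h+(h-f)/4]\qquad\text{for some gap $[f,h]$ of $X$ in $C(c)$.}
\]
The gaps in all chains have total length $w(V\setminus X)$, so
\begin{equation}\label{eq:repair}
w(Y(X))\le w(V\setminus X)/4 .
\end{equation}

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Require A tournament $T$ with positive integer weights of total $O(n^2)$, and $k\ge1$.
\Ensure $k$ pairwise incompatible pairs, or an FVS of weight at most $\frac54\OPT$.
\State Compute $\mathcal C$. If $N\ge16^k$, \Return the pairs given by Lemma~\ref{lem:antichain}.
\State For each $v\in V$, examine all $(k+1)$-element subsets of $\mathcal D_v$ and of $\mathcal U_v$. If Lemma~\ref{lem:irred} applies to one of them, \Return the pairs it gives.
\State Build the state graph and find a directed path of maximum weight in it.
\State Let $X$ be the set of vertices of $T$ that occur in the states of this path.
\State \Return $(V\setminus X)\cup Y(X)$.
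\end{algorithmic}
\caption{{\sc Windows}, after scaling the weights}\label{alg:windows}
\end{algorithm}

\subsection{Proof of correctness}

\begin{lemma}\label{lem:complete}
Suppose that Algorithm~\ref{alg:windows} reaches line~3. Then every non-empty transitive set, in its order, is the sequence of vertices of a path in the state graph.
\end{lemma}
\begin{proof}
Let the set be $s_1,\dots,s_m$, with $s_i\to s_j$ for $i<j$. Put
\[
a^j=\min_{i\ge j}p(s_i),\qquad b^j=\max_{i\le j}p(s_i),\qquad [\alpha^j_C,\beta^j_C]=\core[a^j_C,b^j_C].
\]
Note that $a^j\le p(s_j)\le b^j$. We claim that the triples $(s_j,\alpha^j,\beta^j)$ form the required path.

Fix $j$ and let $v=s_j$. By Lemma~\ref{lem:core}(c), the cores do not change if we replace $a^j$ by $\lceil a^j\rceil_v$ and $b^j$ by $\lfloor b^j\rfloor_v$. The vector $\lfloor b^j\rfloor_v$ is the maximum of a subfamily of $\mathcal D_v$. A minimal non-empty subfamily with this maximum is max-irredundant, and so are all its subfamilies. Since line~2 did not return, it has at most $k$ members. The same argument applies to $\lceil a^j\rceil_v$ and $\mathcal U_v$. This proves (S1).

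Let $C=C(s_j)$. By~\eqref{eq:position}, $p_C(s_i)\le\ell(s_j)$ for $i\le j$, with equality for $i=j$, and $p_C(s_i)\ge r(s_j)$ for $i>j$. Hence $a^j_C=b^j_C=\ell(s_j)$, which gives (S2). If $j<m$, we also get $\alpha^{j+1}_C\ge a^{j+1}_C\ge r(s_j)$. Condition (S3) follows from $p(s_j)\le b^j$ and Lemma~\ref{lem:core}(a). Finally, $a^j$ and $b^j$ are non-decreasing in $j$. By Lemma~\ref{lem:core}(b), so are $\alpha^j$ and $\beta^j$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $(v_j,\alpha^j,\beta^j)$, $j=1,\dots,m$, be a path in the state graph, and let $X=\{v_1,\dots,v_m\}$. Then the vertices $v_j$ are distinct, and $X\setminus Y(X)$ is transitive.
\end{lemma}
\begin{proof}
Let $C=C(v_j)$. By (S2) and the definition of the arcs,
\begin{equation}\label{eq:sides}
\beta^i_C\le\ell(v_j)\ \text{ for } i\le j,\qquad \alpha^i_C\ge r(v_j)\ \text{ for } i>j .
\end{equation}
The second inequality and (S2) show that $v_i\ne v_j$ for $i>j$. Since~\eqref{eq:sides} holds for every $j$, every window on the path is contained in a gap of $X$.

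Suppose that $i<j$ and $v_j\to v_i$; it suffices to show that $v_j\in Y(X)$. Let $C=C(v_j)$, and let $[f,h]$ be the gap containing $[\alpha^i_C,\beta^i_C]$. By~\eqref{eq:sides}, this gap lies to the left of $v_j$, that is, $h\le\ell(v_j)$. By~\eqref{eq:position} and (S3),
\[
r(v_j)\le p_C(v_i)\le\beta^i_C+(\beta^i_C-\alpha^i_C)/4\le h+(h-f)/4 .
\]
Thus $v_j\in Y(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
The pairs returned in lines~1 and~2 are pairwise incompatible. If line~3 is reached, then the path found has weight $w(X)$ by Lemma~\ref{lem:sound}, and so $w(V\setminus X)\le\OPT$ by Lemma~\ref{lem:complete}. The output is an FVS by Lemma~\ref{lem:sound}, and its weight is at most $\frac54\OPT$ by~\eqref{eq:repair}.

By~\eqref{eq:count}, we enumerate $O(n(N^2g)^{2k})$ candidate states and subsets. We have $N^{4k}\le2^{16k^2}$. Since $g=O(\log(2n))$, we also have $g^{2k}\le2^{k^2+(\log_2g)^2}=2^{k^2}\cdot O(n)$. The running time is polynomial in the number of candidates and the input size.
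\end{proof}

\section{Connections to Vertex Cover}\label{sec:vc}

It remains to supply the oracle. Put $h(n)=\lceil\sqrt{\log_2(2n)}\,\rceil$ and $\delta_0(n)=10^{-6}/h(n)$. The following is a deterministic weighted form of Karakostas's theorem~\cite{Karakostas}. We reduce the dimension to $O(\log n)$ and then try all projection directions with $\pm1$ entries.

\begin{theorem}\label{thm:vc}
{\sc Vertex Cover} has a deterministic polynomial-time $(2-\delta_0(n))$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $G=(V,E)$ be the input graph. In this proof $\OPT$ is the minimum weight of a vertex cover. We may assume that the weights are integers and that $\OPT\ge1$. Let $h=h(n)$ and $\theta=2\delta_0(n)$.

\emph{The relaxation.} We seek unit vectors $a_0$ and $a_u$, $u\in V$, and write $t_u=\ip{a_0}{a_u}$. We minimize $\sum_uw_u(1-t_u)/2$ subject to
\[
1+t_u+t_v+\ip{a_u}{a_v}\le\theta\qquad(uv\in E),
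\]
and to the triangle inequalities for squared Euclidean distances among the vectors $\pm a_0,\pm a_u$. A vertex cover gives a feasible solution of the same value: set $a_u=-a_0$ on the cover and $a_u=a_0$ elsewhere. Mixing the Gram matrix of such a solution with the identity, with coefficient $\theta/2$ on the latter, gives a strictly feasible point with slack $\theta/2$. So the ellipsoid method~\cite{GLS} finds a feasible rational Gram matrix of value at most $\OPT+\theta/4$. We obtain rational vectors from an $LDL^T$ factorization, by writing each diagonal entry as a sum of rational squares.

Partition $V$ into $L=\{u:t_u<-\theta\}$, $B=\{u:-\theta\le t_u\le2\theta\}$ and $H=\{u:t_u>2\theta\}$. The triangle inequality $1-t_u-t_v+\ip{a_u}{a_v}\ge0$ gives $t_u+t_v\le\theta/2$ for every edge $uv$. So no edge joins $H$ to $H\cup B$. For an edge $uv$ inside $B$, we have $\|a_u+a_v\|^2\le2(\theta-t_u-t_v)\le6\theta$.

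We will find an independent set $I\subseteq B$ with $w(I)\ge w(B)/48$. This suffices. Indeed, $L\cup(B\setminus I)$ is then a vertex cover. Since $(2-\theta)(1+\theta)/2\ge1$ and $(2-\theta)(\frac12-\theta)\ge\frac{47}{48}$, its weight is at most $(2-\theta)(\OPT+\theta/4)\le(2-\theta/2)\OPT$.

\emph{The rounding.} Given $m$ vectors, one can compute in deterministic polynomial time a linear map into dimension $O(\log m)$ that changes their squared lengths by a factor between $1/2$ and $2$~\cite{EIO}. Apply this to the vectors $a_u$ and $a_u\pm a_v$. Let $b_u\in\mathbb R^d$ be the image of $a_u$, where $d=O(\log n)$.

For $\xi\in\{\pm1\}^d$, let $B_\xi=\{u\in B:\ip{\xi}{b_u}\ge1/2\}$. Scan the edges of $G[B_\xi]$, and give each a value $\mu_\xi(uv)\ge0$ that is as large as possible while every vertex $u$ has load $\lambda_\xi(u)=\sum_v\mu_\xi(uv)\le w_u$. Vertices outside $B_\xi$ have load $0$. Every scanned edge has an end whose load equals its weight. Hence $I_\xi=\{u\in B_\xi:\lambda_\xi(u)<w_u\}$ is independent, and $w(I_\xi)\ge w(B_\xi)-\sum_u\lambda_\xi(u)$. We take $I$ to be the heaviest of these $n^{O(1)}$ sets.

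\emph{The analysis.} Let $\xi$ be uniformly random. The variable $Z=\ip{\xi}{b_u}$ is symmetric, with $\E Z^2\ge1/2$ and $\E Z^4\le3(\E Z^2)^2$. The Paley--Zygmund inequality gives $\Pr[Z\ge1/2]\ge1/24$, so $\E\,w(B_\xi)\ge w(B)/24$. Put $\lambda(u)=\E\lambda_\xi(u)$ and $D=\sum_{u\in B}\lambda(u)$. It remains to show that $D\le w(B)/48$.

For $u\in B$ and $0\le j\le h$, let $R_j(u)$ be the set of vectors $(-1)^ib_v$ such that $G[B]$ has a walk of length $i\le j$ from $u$ to $v$. It has at most $2n$ elements. For such a walk, the triangle inequalities give $\|(-1)^ia_v-a_u\|^2\le6\theta h$. So all points of $R_j(u)$ are within distance $\sigma=\sqrt{12\theta h}$ of $b_u$. Define
\[
Y_j(u,\xi)=\max_{q\in R_j(u)}\ip{\xi}{q-b_u},\qquad m_j(u)=\E\,Y_j(u,\xi)=\E\,Y_j(u,-\xi).
\]
Then $m_0(u)=0$. The maximal inequality for sub-Gaussian variables~\cite[Sect.~2.5]{BLM} gives $m_j(u)\le\sigma\sqrt{2\ln(2n)}\le\sqrt2\,\sigma h$. Flipping $\xi_i$ decreases $Y_j(u,\xi)$ by at most $2|(q-b_u)_i|$, where $q$ attains the maximum for $\xi$. So the Efron--Stein inequality~\cite[Thm.~3.1]{BLM} bounds the variance of $Y_j(u,\xi)$ by $2\sigma^2$. As $0\le\lambda_\xi(u)\le w_u$, it follows that, for either choice of sign,
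\begin{equation}\label{eq:decouple}
\bigl|\E[\lambda_\xi(u)\,Y_j(u,\pm\xi)]-\lambda(u)\,m_j(u)\bigr|\le\sqrt2\,\sigma w_u .
\end{equation}

Let $uv$ be an edge of $G[B_\xi]$ and let $j<h$. Since $-R_j(v)\subseteq R_{j+1}(u)$, we have
\[
Y_{j+1}(u,-\xi)\ge Y_j(v,\xi)+\ip{\xi}{b_u+b_v}\ge Y_j(v,\xi)+1 .
\]
Multiply by $\mu_\xi(uv)$ and sum over both orientations of all edges of $G[B_\xi]$. This gives
\[
\sum_{u\in B}\lambda_\xi(u)\,Y_{j+1}(u,-\xi)\ge\sum_{u\in B}\lambda_\xi(u)\,\bigl(Y_j(u,\xi)+1\bigr).
\]
Taking expectations and using~\eqref{eq:decouple}, we obtain
\[
\sum_{u\in B}\lambda(u)\bigl(m_{j+1}(u)-m_j(u)\bigr)\ge D-2\sqrt2\,\sigma w(B).
\]
Summing over $j=0,\dots,h-1$ gives $h(D-2\sqrt2\,\sigma w(B))\le\sqrt2\,\sigma h\,w(B)$. Therefore
\[
D\le3\sqrt2\,\sigma w(B)=\sqrt{216\,\theta h}\;w(B)\le w(B)/48,
\]
because $\theta h=2\cdot10^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
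Apply Theorem~\ref{thm:reduction} with $\delta=\delta_0(n)$. Since $\delta_0$ is non-increasing, Theorem~\ref{thm:vc} provides the oracle. As $1/\delta^2=O(\log n)$, the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
For (a), apply Theorem~\ref{thm:reduction} with parameter $\max\{\delta(n),\delta_0(n)\}$. As the oracle, run both the given algorithm and that of Theorem~\ref{thm:vc}, and take the lighter cover.

For (b), we recall the reduction of~\cite{Speck} in weighted form. Given a graph on $V=\{v_1,\dots,v_n\}$, add vertices $t_1,\dots,t_n$ of weight $w(V)$ each, and consider the order $v_1,t_1,\dots,v_n,t_n$. Direct all arcs forward, except those corresponding to edges of the graph. An edge $v_iv_j$ with $i<j$ gives the directed triangle $v_it_iv_j$, and deleting a vertex cover leaves only forward arcs. So a subset of $V$ is an FVS exactly when it is a vertex cover. An FVS that contains some $t_i$ can be replaced by $V$ at no extra cost.
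\end{proof}

Our reduction loses a constant factor in $\delta$. We do not know whether a $\rho(n)$-approximation for {\sc Vertex Cover} yields exactly the same ratio for tournaments.

\end{document}
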